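# The second-order term in the codegree threshold for tiling $k$-partite $k$-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao, Han and Zhao bounded the second-order term of the codegree threshold for a perfect $K$-tiling by $O(\mathrm{ex}(n,K)/n^{k-1})$, when $K$ is a complete $k$-partite $k$-graph with $\gcd(K)=1$. We show that this term is governed by the codegree Turán number of a family of subgraphs of $K$. For each $k$, our bounds match up to a constant factor for all but finitely many $K$, and up to a polylogarithmic factor for the rest. We also prove a power-saving bound for every $k$-partite $k$-graph, and we determine exactly which complete $k$-partite $k$-graphs satisfy Mycroft's constant-error conjecture.

## 1. Introduction

Fix $k\ge3$. The minimum codegree $\delta(H)$ of a $k$-graph $H$ is the least number of edges containing a $(k-1)$-set. An *$F$-factor* is a set of disjoint copies of $F$ covering all vertices. If $F$ has $m$ vertices and $m\mid n$, let $\delta(n,F)$ be the least minimum codegree that forces an $F$-factor on $n$ vertices.

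We write $\mathrm{ex}(n,\mathcal F)$ for the largest number of edges, and $\mathrm{coex}(n,\mathcal F)$ for the largest minimum codegree, of an $\mathcal F$-free hypergraph on $n$ vertices. The complete $r$-partite $r$-graph with class sizes $a_1\le\dots\le a_r$ is $K(a_1,\dots,a_r)$.

Let $F$ be a $k$-partite $k$-graph with $m$ vertices and at least one edge. A *realization* of $F$ is a partition of its vertices into $k$ classes, each meeting every edge once. Taking all realizations into account, define:

- $\sigma$, the smallest class size divided by $m$;
- $g$, the gcd of the class sizes;
- $d=\gcd(F)$, the gcd of the differences between two class sizes of the same realization, with $d=0$ if all these differences vanish.

Put $p=2$ if $g>1$ or $d=0$, and $p=\infty$ if $d=1$. Otherwise let $p$ be the least prime factor of $d$. We study
$$E(n,F)=\delta(n,F)-\max\{\sigma,1/p\}\,n.$$

If $\sigma\ge1/p$, then $p\ge3$, so $g=1$, $d$ is odd and $\sigma<1/k$. The equality $\sigma=1/p$ never occurs. Indeed, it would give $p>k$, $p\mid m$ and $m\equiv kb \pmod p$ for every class size $b$, and hence $p\mid g$.

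### Previous results

Mycroft [My] proved that $E(n,F)\le o(n)$ for all $F$, and that $E(n,F)\ge-O(1)$ for complete $F$. He conjectured that $E(n,F)\le O(1)$ always. For a single edge this follows from [RRS].

For $K=K(a_1,\dots,a_k)$ with $d=1$, the main theorem of Gao, Han and Zhao [GHZ, Theorem 1.3] gives, with an explicit constant,
$$E(n,K)=O\big(\mathrm{ex}(n,K)/n^{k-1}\big)=O\big(n^{1-1/(a_1\cdots a_{k-1})}\big).\tag{1}$$
They showed that the first bound is tight for $K(1,\dots,1,s,t)$ with $t>(s-1)!$ and $d=1$. They asked whether the Turán number can be replaced by the codegree Turán number. They also disproved Mycroft's conjecture when $d=1$ and $a_{k-1}\ge2$, and when $d\ne1$ and $a_{k-2}>p$.

Hou, Liu and Ma [HLM] proved that $E(n,K(a,a,a))=O(n^{1-1/a})$, with a matching construction for $a=2$. To my knowledge, (1) has not been improved.

### New results

The first theorem removes the factor $a_1$ from the exponent in (1). It also needs neither completeness nor $d=1$.

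**Theorem 1.** Let $F$ have a realization with class sizes $a_1\le\dots\le a_k$.

(a) If $\sigma>1/p$ and $a_1=\sigma m$, then $E(n,F)\le O\big(n^{1-1/(a_2\cdots a_{k-1})}\big)$.

(b) If $\sigma<1/p$, then $E(n,F)\le O\big(n^{1-1/(a_1\cdots a_{k-2})}\big)$.

In the remaining theorems $K=K(a_1,\dots,a_k)$. Let $\mathcal D$ be the family of $k$-graphs obtained from $K$ by deleting $a_1-1$ vertices from a single class.

**Theorem 2.** Suppose that $\sigma>1/p$ (for example, $d=1$) and $a_{k-1}\ge2$.

(a) We have $E(n,K)=\Omega(\mathrm{coex}(n,\mathcal D))$ and $E(n,K)=O(\mathrm{coex}(n,K))$. Moreover,
$$E(n,K)=O\big(\mathrm{ex}(n,\mathcal D)/n^{k-1}\big)=O\big(\mathrm{coex}(n,\mathcal D)\log^{k-1}n\big).$$

(b) If $a_1=1$ or $a_k\ge k-2$, then
$$\delta(n,K)=\frac{a_1}{m}n+\Theta\big(\mathrm{coex}(n,\mathcal D)\big).$$

Part (a) answers the question of Gao, Han and Zhao up to a constant factor. The condition in (b) always holds when $k\le5$, and it excludes only finitely many $K$ for each larger $k$.

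**Theorem 3.** For each $s\ge2$ there is $t_0=t_0(k,s)$ for which (a) and (b) hold.

(a) If $\sigma>1/p$, $a_2\cdots a_{k-1}=s$ and $a_k\ge t_0+a_1$, then $E(n,K)=\Theta(n^{1-1/s})$. For $k=3$, the last condition can be replaced by $a_3>(a_2-1)!$.

(b) If $\sigma<1/p$, $a_1\cdots a_{k-2}=s$ and $a_{k-1}>pt_0$, then $E(n,K)=\Theta(n^{1-1/s})$.

(c) We have
$$\delta(n,K(2,2,3))=\tfrac{2n}7+(1+o(1))\sqrt{10n/7},\qquad \delta(n,K(2,3,3))=\tfrac n4+(1+o(1))(3n/4)^{2/3}.$$

When $a_k$ is large, the two bounds in (1) have the same order [MYZ]. So for $a_1\ge2$ and large $a_k$, the bound (1) is too large by a power of $n$, and our exponent is optimal.

**Theorem 4.** Mycroft's conjecture holds for $K$ if and only if either $K=K(1,\dots,1,2)$, or $a_{k-2}=1$ and $d\neq1$. In all other cases $E(n,K)=\Omega(n^{1/5})$.

We do not determine the constants in Theorem 2, and a logarithmic gap remains for the graphs excluded from its part (b).

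## 2. Notation and quoted results

Throughout, $n$ is large, and implicit constants depend only on the fixed hypergraphs. We write $S+v$ and $S-v$ for adding and removing a vertex. A *neighbour* of a $(k-1)$-set $S$ is a vertex $v$ such that $S+v$ is an edge. The *faces* of an edge are its $(k-1)$-subsets. A set has *type* $A^iB^j$ if it consists of $i$ vertices of $A$ and $j$ vertices of $B$.

In the following results, $H$ is a $k$-graph on $n$ vertices.

**(T1)** [E] $\mathrm{ex}(n,K(b_1,\dots,b_r))=O(n^{r-1/(b_1\cdots b_{r-1})})$. For $r=1$ this is trivial.

**(T2)** [GHZ, Proposition 4.3] Let $X_1,\dots,X_k$ be vertex sets, any two of them equal or disjoint. Suppose that $\Omega(n^k)$ edges can be written as $\{x_1,\dots,x_k\}$ with $x_i\in X_i$. Then, for fixed $b_1,\dots,b_k$, there are $\Omega(n^{b_1+\dots+b_k})$ complete $k$-partite subgraphs whose $i$th class has size $b_i$ and lies in $X_i$.

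**(T3)** For every $F$ and $0<\rho\le1/2$ there are $j\in\mathbb N$ and $\beta>0$ with the following property. If $\delta(H)\ge\rho n$, then $V(H)$ has a partition into $r\le1/\rho$ parts, each of size at least $\rho n/2$. For any $u,v$ in the same part, there are at least $\beta n^{jm-1}$ sets $T$ of size $jm-1$ such that both $H[T+u]$ and $H[T+v]$ have $F$-factors.

This is deduced from [HT, Lemma 6.3] and [LM, Lemma 4.2] in the first half of the proof of [GHZ, Lemma 3.1]. That half does not use $d=1$, and we apply it to a complete $k$-partite $k$-graph containing $F$ as a spanning subgraph.

**(T4)** [My, Theorem 1.5] If $\gamma>0$ is fixed and $\delta(H)\ge(\sigma+\gamma)n$, then disjoint copies of $F$ cover all but $O(1)$ vertices.

**(T5)** [GHZ, Lemma 3.2] Let $K$ be complete $k$-partite with $a_1<a_k$. For each $\xi>0$ there is $\gamma>0$ such that the following holds for every fixed $\alpha>0$. If $\delta(H)\ge(\sigma-\gamma)n$, then either disjoint copies of $K$ cover all but $\alpha n$ vertices, or some $\lfloor(1-\sigma)n\rfloor$ vertices span at most $\xi n^k$ edges.

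**(T6)** [GHZ, Lemma 6.1] For each complete $k$-partite $K$ there is $\rho_0>0$ with the following property. Suppose that $m\mid n$ and $V(H)=X\sqcup Y$ with $|X|=\sigma n$. If every vertex lies in at most $\rho_0n^{k-1}$ non-edges of type $XY^{k-1}$, then $H$ has a $K$-factor.

**(T7)** [Mu; GHZ, Proposition 2.3] $\mathrm{coex}(n,K(1,\dots,1,2,2))=(1+o(1))\sqrt n$.

**(T8)** [Bu, Lemma 5] The common zero set in $\mathbb F_q^s$ of $s$ polynomials of bounded degree has size either $O(1)$ or at least $q-O(\sqrt q)$. The constants depend only on $s$ and the degree bound.

If $a_{k-1}\ge2$, then every member of $\mathcal D$ contains $K(1,\dots,1,2,2)$. Hence (T7) gives
$$\mathrm{coex}(n,K)\ge\mathrm{coex}(n,\mathcal D)\ge(1-o(1))\sqrt n.\tag{2}$$

We also use a consequence of the hypergeometric tail bound, which we call *sampling*. If $\delta(H)\ge n^{1/3}$ and $X$ is a random vertex set of a prescribed size $\Omega(n)$, then with high probability every $(k-1)$-set has at least $(1-o(1))\delta(H)|X|/n$ neighbours in $X$.

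## 3. Absorption for every $F$

We use the absorbing method of Rödl, Ruciński and Szemerédi [RRS], in the lattice form developed from [KM] by Han [H]. A bounded number of "switches" will remove the divisibility obstructions.

**Lemma 5.** Let $F$ have a realization with class sizes $a_1\le\dots\le a_k$. There is $C=C(F)$ such that for every $\gamma>0$ there is $\alpha>0$ with the following property. If
$$\delta(H)\ge\max\big\{\sigma n,\ n/p+Cn^{1-1/(a_1\cdots a_{k-2})}\big\},$$
then there is a set $W$ with $|W|\le\gamma n$ and $m\mid|W|$ such that $H[W\cup U]$ has an $F$-factor whenever $U\cap W=\emptyset$, $|U|\le\alpha n$ and $m\mid|U|$.

*Proof.* Apply (T3) with $\rho=\max\{\sigma,1/p\}$ to get parts $V_1,\dots,V_r$. Write $\mathbf i(X)=(|X\cap V_i|)_{i\le r}$, and let $\mathbf e_1,\dots,\mathbf e_r$ be the unit vectors.

Call a sequence $(i_1,\dots,i_k)\in[r]^k$ *dense* if at least $\eta n^k$ edges can be written as $\{x_1,\dots,x_k\}$ with $x_l\in V_{i_l}$. If $\eta=\eta(F)>0$ is small, the codegree condition shows that every sequence of length $k-1$ extends to a dense one.

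Let $I$ be the set of vectors $\sum_l b_l\mathbf e_{i_l}$, where $(i_l)$ is dense and $(b_l)$ lists the class sizes of a realization in any order. By (T2), each vector of $I$ equals $\mathbf i(V(F'))$ for $\Omega(n^m)$ copies $F'$ of $F$. Let $\Lambda\subseteq\mathbb Z^r$ be the group of vectors with coordinate sum zero, and let $\Lambda_0\subseteq\Lambda$ be generated by $I-I$.

**Step 1: $d\Lambda\subseteq\Lambda_0$ and $h\Lambda\subseteq\Lambda_0$, where $h=m!$.**

Since $k\ge3$, any pair $(i,i')$ begins a dense sequence. Exchanging $b_1$ and $b_2$ shows that $(b_1-b_2)(\mathbf e_i-\mathbf e_{i'})\in\Lambda_0$. This proves the first inclusion, and also the second if $d\ne0$.

If $d=0$, then $\rho=1/2$ and $r\le2$. The case $r=1$ is trivial. If $r=2$, dense extensions of $(1,\dots,1)$ and $(2,\dots,2)$ give distinct vectors of $I$. Their difference is $c(\mathbf e_1-\mathbf e_2)$ with $0<|c|\le m$, so $h\Lambda\subseteq\Lambda_0$.

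**Step 2: switches.**

A *switch* is an $(m+1)$-set with two designated *ends*, such that deleting either end leaves the vertex set of a copy of $F$. Let $X$ be a nonempty union of parts with $|X|\le n/p$, and let $Y$ be a set of $O(1)$ vertices. We claim that some switch avoids $Y$ and has exactly one end in $X$.

On average, a $(k-1)$-set avoiding $Y$ has $\Omega(n)$ neighbours in $X\setminus Y$. By convexity, some $a_k$ vertices $x_1,\dots,x_{a_k}\in X\setminus Y$ are common neighbours of a family $\mathcal L$ of $\Omega(n^{k-1})$ such sets.

Put $s=a_1\cdots a_{k-2}$. Each member of $\mathcal L$ has at least $Cn^{1-1/s}-|Y|$ neighbours outside $X\cup Y$. If $C$ is large, then by averaging and (T1), some $y\notin X\cup Y$ is a neighbour of every member of a copy of $K(a_1,\dots,a_{k-1})$ in $\mathcal L$. This copy, together with $x_1,\dots,x_{a_k},y$, is a switch with ends $x_1$ and $y$. This proves the claim.

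Now build a forest $\Gamma$ on $[r]$, starting with no edges. Suppose that the parts in some component have union $X$ with $|X|\le n/p$. Use the claim to find $r^2h$ switches, disjoint from each other and from those kept earlier. Keep $h$ of them whose ends lie in the same two parts $V_i\subseteq X$ and $V_{i'}\not\subseteq X$, and add the edge $ii'$ to $\Gamma$. When this process stops, $\Gamma$ has fewer than $p$ components.

**Step 3: $\Lambda_0$ and the vectors $\mathbf e_i-\mathbf e_{i'}$ with $ii'\in\Gamma$ generate $\Lambda$.**

If $p=2$, this holds because $\Gamma$ is connected. If $d=1$, it follows from Step 1. So assume that $g=1$ and $p$ is the least prime factor of $d$.

Suppose these vectors generate a proper subgroup $\Lambda_1$. Since $d\Lambda\subseteq\Lambda_1$, there are a prime $\ell\mid d$ and a nonzero homomorphism $\psi:\Lambda\to\mathbb Z_\ell$ vanishing on $\Lambda_1$. Put $\phi(i)=\psi(\mathbf e_i-\mathbf e_1)$. Then $\phi$ is nonconstant, but constant on the components of $\Gamma$. Its image $J$ therefore satisfies $2\le|J|<p\le\ell$.

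Since $g=1$, some realization has all its class sizes congruent to the same nonzero residue modulo $\ell$. As $\psi$ vanishes on $I-I$, the sum $\sum_l\phi(i_l)$ takes a single value $c_0$ on all dense sequences. Extending the sequences $(i,i',1,\dots,1)$ gives $c_0-(J+J)\subseteq J$. This contradicts the Cauchy–Davenport inequality
$$|J+J|\ge\min\{\ell,2|J|-1\}>|J|.$$

**Step 4: the set $W$.**

Let $S=\{x_1,\dots,x_m\}$ satisfy $\mathbf i(S)\in I$. Choose a copy of $F$ on vertices $y_1,\dots,y_m$, with $y_i$ in the same part as $x_i$. Choose sets $T_i$ for the pairs $x_i,y_i$ as in (T3). Make all these choices disjoint from each other, from $S$ and from the switches.

The union $Q$ of the sets $T_i+y_i$ has size $M=jm^2$, and both $H[Q]$ and $H[Q\cup S]$ have $F$-factors. Call such a set $Q$ an *absorber* for $S$. Each $S$ has at least $\beta'n^M$ absorbers, where $\beta'=\beta'(F)>0$.

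Select each $M$-set independently with probability $\lambda n^{1-M}$, where $\lambda>0$ is small in terms of $\gamma$ and $F$. By the Chernoff and Markov inequalities, there is an outcome in which:

- at most $2\lambda n$ sets are selected;
- at most $2\lambda^2n$ pairs of selected sets intersect;
- every $S$ has at least $\lambda\beta'n/2$ selected absorbers.

Discard the sets that are in intersecting pairs or are not absorbers. Every $S$ with $\mathbf i(S)\in I$ retains at least $\alpha_1n$ absorbers, where $\alpha_1=\lambda\beta'/4$.

For each $\mathbf v\in I$, greedily choose $\lfloor\alpha_1n\rfloor$ further disjoint copies of $F$ with vector $\mathbf v$. Call these the *reserve*. Let $W$ consist of the switches, the retained absorbers, the reserve, and fewer than $m$ extra vertices chosen so that $m\mid|W|$. Then $|W|\le\gamma n$.

**Step 5: absorbing $U$.**

Let $U'$ consist of $U$, the extra vertices, and one end of each switch. The rest of each switch is covered by a copy of $F$, and $m\mid|U'|$.

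Fix $\mathbf v_0\in I$. For each edge $ii'$ of $\Gamma$, varying the chosen ends changes $\mathbf i(U')$ by any desired multiple of $\mathbf e_i-\mathbf e_{i'}$ modulo $h$. By Steps 1 and 3, we can therefore arrange that
$$\mathbf i(U')-(|U'|/m)\mathbf v_0\in\Lambda_0.$$
Thus $\mathbf i(U')=\sum_{\mathbf v\in I}c_{\mathbf v}\mathbf v$ with integer coefficients. We may take $|c_{\mathbf v}|=O(|U'|)$, by fixing a basis of the generated lattice for each of the finitely many possible sets $I$.

For each negative $c_{\mathbf v}$, add to $U'$ the vertices of $|c_{\mathbf v}|$ reserve copies with vector $\mathbf v$. The resulting set splits into $O(\alpha n)$ sets of size $m$ with vectors in $I$. If $\alpha$ is small compared with $\alpha_1$, there are enough reserve copies, and these $m$-sets can be assigned distinct absorbers. This gives an $F$-factor of $H[W\cup U]$. ∎

**Proof of Theorem 1(b).** Apply Lemma 5 with $\gamma=(1/p-\sigma)/2$. Apply (T4) to $H-W$, and absorb the uncovered vertices into $W$. ∎

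## 4. From most codegrees to all codegrees

In this section $\mathcal F$ is a fixed family of complete $k$-partite $k$-graphs. Any two edges of such a $k$-graph are joined by a sequence of edges in which consecutive edges share a face. Hence a union of $\mathcal F$-free $k$-graphs, no two of which share a face, is $\mathcal F$-free.

**Lemma 6.** Let $G$ be $\mathcal F$-free on $n_1$ vertices, where $n/2\le n_1\le n$. Suppose that a proportion $\theta$ of the $(k-1)$-sets have degree $0$, and all the others have degree at least $D\ge n^{1/4}$. If $\ell\le\log^2n$ is a positive integer with $\theta^\ell\le n^{-k}$, then $\mathrm{coex}(n,\mathcal F)=\Omega(D/\ell^{k-1})$.

*Proof.* Split $[n]$ into $2k$ nearly equal blocks. Extend each union of $k-1$ blocks to an $n_1$-set, and place $\ell$ independent uniformly random copies of $G$ on that set. This gives copies $G_1,\dots,G_M$ with $M=O(\ell)$. A given $(k-1)$-set has degree zero in all of them with probability at most $n^{-k}$. Fix an outcome in which this happens for no set.

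Independently for each $(k-1)$-set $S$, choose a colour uniformly from those $i$ with $\deg_{G_i}(S)>0$. Keep an edge of $G_i$ if all its faces have colour $i$. The kept edges form an $\mathcal F$-free $k$-graph.

Condition on $S$ having colour $i$. Each of the at least $D$ edges of $G_i$ containing $S$ is kept with probability at least $M^{1-k}$. These events are independent, because the edges share no face other than $S$. By Chernoff's inequality and a union bound, with high probability every $S$ lies in at least $DM^{1-k}/2$ kept edges. ∎

**Lemma 7.**

(a) Fix $\tau>0$. Let $G$ be $\mathcal F$-free on between $n/2$ and $n$ vertices. If all but $O(n^{k-1-\tau})$ of its $(k-1)$-sets have degree at least $D=\Omega(n^{1/3})$, then $\mathrm{coex}(n,\mathcal F)=\Omega_\tau(D)$.

(b) If $\mathrm{ex}(n,\mathcal F)=\Omega(n^{k-2/3})$, then $\mathrm{coex}(n,\mathcal F)=\Omega\big(\mathrm{ex}(n,\mathcal F)/(n\log n)^{k-1}\big)$.

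*Proof.* (a) While some $(k-1)$-set has positive degree less than $D/(2k)$, delete all edges containing it. Let $b$ count the sets of initial degree less than $D$, and let $x$ count the other sets whose final degree is zero.

The number of deleted edges is at least $xD/k$ and at most $(b+x)D/(2k)$. Hence $x\le b$. Now apply Lemma 6 with $\theta=O(n^{-\tau})$ and constant $\ell$.

(b) Write $z=\mathrm{ex}(n,\mathcal F)$. Apply the same deletion process to an extremal $k$-graph, with threshold $z/(4n^{k-1})$. The resulting $k$-graph $G$ has at least $3z/4$ edges. Let $\lambda$ be the proportion of $(k-1)$-sets with positive degree in $G$.

Take a random copy of $G$ on the same vertex set, and add to $G$ those edges of the copy that share no face with $G$. The result is $\mathcal F$-free and has at least $(2-k\lambda)e(G)$ edges in expectation. Thus $2-k\lambda\le4/3$, so $\lambda\ge2/(3k)$. Apply Lemma 6 to $G$ with $\ell=O(\log n)$. ∎

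## 5. Upper bounds when $\sigma>1/p$

Let $F$ be a spanning subgraph of $K=K(a_1,\dots,a_k)$, where $a_1=\sigma m$. Recall that $g=1$, $d$ is odd and $a_1<a_k$. Let $L$ be the $(k-1)$-graph $K(a_2,\dots,a_k)$, and put $N=(1-\sigma)n$. Choose constants
$$1/n\ll\alpha\ll\gamma\ll\xi\ll\zeta\ll\varepsilon\ll1/m.$$
Let $C_0=C_0(F)$ be the integer defined in the proof of Claim 8. Throughout this section, $m\mid n$, the $k$-graph $H$ has no $F$-factor, and
$$\delta(H)\ge\sigma n+C_0+t,\qquad t\ge0.$$
Our task is to bound $t$.

### 5.1 The structure of $H$

The partition used here follows [GHZ, Section 6].

Take $W$ from Lemma 5 and apply (T5) to $H-W$. An almost perfect tiling would extend to a factor, so the second alternative of (T5) holds. After adding at most $\gamma n$ vertices, we obtain an $N$-set $B_0$ spanning at most $2\xi n^k$ edges.

Put $A_0=V(H)\setminus B_0$. Since $\delta(H)\ge|A_0|$, a $(k-1)$-subset of $B_0$ has at least as many neighbours in $B_0$ as non-neighbours in $A_0$. So there are at most $2k\xi n^k$ non-edges of type $A_0B_0^{k-1}$.

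Let $A$ consist of the vertices of $A_0$ that are neighbours of all but at most $\sqrt\xi n^{k-1}$ of the $(k-1)$-subsets of $B_0$. Let $B$ consist of all vertices that are neighbours of at most $\varepsilon n^{k-1}$ of these subsets. The sets $A$ and $B$ are disjoint, and
$$|A_0\setminus A|\le2k\sqrt\xi n,\qquad |B_0\setminus B|\le2k\xi n/\varepsilon.$$
Put $V_0=V(H)\setminus(A\cup B)$ and $G=H[B]$. We obtain the following two properties.

**(S1)** $|V_0|\le\zeta n$, $\big||B|-N\big|\le\zeta n$ and $|A|\le\sigma n$.

**(S2)** Among the $(k-1)$-subsets of $B$, a vertex of $A$ is a neighbour of all but at most $\zeta n^{k-1}$. A vertex of $V_0$ is a neighbour of at least $\varepsilon n^{k-1}/2$. A vertex of $B$ is a neighbour of at most $2\varepsilon n^{k-1}$.

Since $\delta(H)\ge|A|$, a $(k-1)$-set $S\subseteq B$ has at most $\deg_G(S)+\zeta n$ non-neighbours in $A$. Summing this over the sets containing a given vertex of $B$, and using (S2), gives:

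**(S3)** Every vertex lies in at most $2k\varepsilon n^{k-1}$ non-edges of type $AB^{k-1}$.

Put $\eta=\sigma/(4m^k)$. Call a $(k-1)$-subset of $B$ *light* if it has at most $\eta n$ non-neighbours in $A$, and *heavy* otherwise. The preceding estimates give:

**(S4)** There are at most $\zeta n^{k-1}/\eta$ heavy sets, and each has degree at least $\eta n/2$ in $G$.

Any $m^k$ light sets have at least $\sigma n/2$ common neighbours in $A$. Consequently:

**(S5)** Suppose that $v\in B\cup V_0$ is a neighbour of every member of a copy of $L$ formed by light sets. Then $v$ and this copy extend to a copy of $K$ by adding $a_1-1$ vertices of $A$. These can be chosen to avoid any given $\sigma n/4$ vertices.

Call a copy of $K$ in $H[A\cup B]$ *cheap* if it has fewer than $a_1$ vertices in $A$. Put $q=|B|-N+C_0$. Then $|V(H)\setminus B|=\sigma n+C_0-q$, so
$$\delta(G)\ge q+t.\tag{3}$$

**Claim 8.** We have $q\ge1$, and there are no $q$ disjoint cheap copies.

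*Proof.* Define the *excess* of a copy of $F$ to be its number of vertices outside $B$, minus $a_1$.

There are $\Omega(n^k)$ edges of type $AB^{k-1}$. Applying the codegree condition to sets of type $A^2B^{k-3}$, we also find $\Omega(n^k)$ edges of type $A^jB^{k-j}$ for some $j\in\{2,3\}$. Let $b_1,\dots,b_k$ be the class sizes of any realization, in any order. By (T2), $H[A\cup B]$ contains $\Omega(n^m)$ copies of $F$ with each of the nonnegative excesses
$$b_1-a_1\qquad\text{and}\qquad b_1+\dots+b_j-a_1.\tag{4}$$

Suppose that a prime $\ell$ divides all the numbers (4). Then every class size is congruent to $a_1$ modulo $\ell$. Hence $\ell\mid d$, so $\ell$ is odd. Also $\ell\nmid a_1$, since $g=1$. But $\ell\mid(j-1)a_1$, a contradiction.

The numbers (4) therefore have gcd $1$. Choose $C_0$ so that, for both values of $j$, every integer at least $C_0$ is a nonnegative integer combination of them.

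Suppose that the claim fails, and take $\max\{q,0\}$ disjoint cheap copies. Their total excess lies between $-O(\zeta n)$ and $-q$.

Next cover $V_0$ greedily by disjoint copies of excess zero. Only $O(\zeta n)$ vertices are used at any time. So by (S2) and (S4), each uncovered $v\in V_0$ is a neighbour of at least $\varepsilon n^{k-1}/4$ light sets of unused vertices. Thus (T1) and (S5) supply the required copy.

Finally, add $O(\zeta n)$ disjoint copies with positive excesses from (4), so that the total excess becomes exactly $C_0-q$. Exactly a proportion $\sigma$ of the uncovered vertices now lie in $A$, and the others lie in $B$. By (S3) and (T6), the uncovered vertices have a $K$-factor. So $H$ has an $F$-factor, a contradiction. ∎

### 5.2 Bounds by Turán numbers

Let $W_1$ be the vertex set of a maximal family of disjoint cheap copies. By Claim 8, $|W_1|<mq$. Let $\Pi$ count the pairs $(S,v)$ such that $S$ is light and $S+v$ is an edge of $G-W_1$. By (3), (S2) and (S4),
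$$\Pi\ge(1-\varepsilon)(q+t)\binom{|B|}{k-1}-2k\varepsilon mq\,n^{k-1}\ge(1-\varepsilon)\Big(t+\frac q2\Big)\binom{|B|}{k-1}.\tag{5}$$
For fixed $v$, the sets $S$ counted here form an $L$-free $(k-1)$-graph, by (S5) and maximality. Therefore
$$t+\frac q2\le\frac{|B|\,\mathrm{ex}(|B|,L)}{(1-\varepsilon)\binom{|B|}{k-1}}=O\big(n^{1-1/(a_2\cdots a_{k-1})}\big).\tag{6}$$
This proves **Theorem 1(a)**.

For the rest of this section, assume that $F=K$ and $a_{k-1}\ge2$.

Take a uniformly random partition $X_1,\dots,X_k$ of $B\setminus W_1$. Independently take uniformly random $(a_1-1)$-subsets $Z_1,\dots,Z_k$ of $(A\cup B)\setminus W_1$. Keep an edge $e$ of $G-W_1$ if it can be written as $\{x_1,\dots,x_k\}$ so that, for every $i$:

- $x_i\in X_i$ and $x_i\notin Z_i$;
- every vertex of $Z_i$ is a neighbour of $e-x_i$ in $H$.

Each face has $\Omega(n)$ neighbours in $(A\cup B)\setminus W_1$, so each edge is kept with probability $\Omega(1)$.

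Suppose that the kept edges contain a member of $\mathcal D$. Its reduced class lies in a single $X_i$. Adding $Z_i$ to that class gives a cheap copy avoiding $W_1$, which is impossible. Hence $e(G-W_1)=O(\mathrm{ex}(n,\mathcal D))$.

Since $\Pi\le k\,e(G-W_1)$, inequalities (5) and (2) and Lemma 7(b) give
$$t=O\big(\mathrm{ex}(n,\mathcal D)/n^{k-1}\big)=O\big(\mathrm{coex}(n,\mathcal D)\log^{k-1}n\big).$$

### 5.3 The bound by $\mathrm{coex}(n,K)$

By (2), we may assume from now on that $t\ge n^{1/3}$. Put $\tau=1/(2a_1\cdots a_{k-1})$. By (6), $q=O(n^{1-2\tau})$.

Every copy of $K$ in $G$ is cheap, so $G-W_1$ is $K$-free. Thus
$$e(G)\le\mathrm{ex}(n,K)+mq\,n^{k-1}=O(n^{k-2\tau}).$$
By (S4), there are only $O(n^{k-1-2\tau})$ heavy sets.

Let $R$ be the set of vertices lying in at least $n^{k-1-\tau}$ edges of $G$. Take $v\in R$ and any set $Y$ of $O(q)$ other vertices. Only $O(n^{k-1-2\tau})$ sets of size $k-1$ are heavy or meet $Y$, and $\mathrm{ex}(n,L)=O(n^{k-1-2\tau})$. So (S5) gives a cheap copy that contains $v$ and avoids $Y$.

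It follows that any family of disjoint cheap copies avoiding $R$ can be enlarged by one copy for each vertex of $R$, until it has $q$ members. At each step, put into $Y$ the vertices already used and the at most $q$ vertices of $R$ still to be used later.

By Claim 8, we therefore have $q_1:=q-|R|\ge1$, and a maximal family of disjoint cheap copies avoiding $R$ has fewer than $q_1$ members. Let $W_2$ be its vertex set, and put
$$V'=(A\cup B)\setminus(R\cup W_2),\qquad B'=B\cap V',\qquad G'=H[B'].$$
Then $H[V']$ contains no cheap copy, and $|B'|\ge n/2$.

By (3), $\delta(G-R)\ge q_1+t$. Since $W_2$ avoids $R$, the number of $(k-1)$-subsets of $B'$ with at least $(q_1+t)/2$ neighbours in $W_2\cap B$ is at most
$$\frac{mq_1n^{k-1-\tau}}{(q_1+t)/2}\le2mn^{k-1-\tau}.$$
Therefore
$$\text{all but }O(n^{k-1-\tau})\text{ of the }(k-1)\text{-subsets of }B'\text{ have degree at least }t/2\text{ in }G'.\tag{7}$$
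As $G'$ is $K$-free, Lemma 7(a) gives $t=O(\mathrm{coex}(n,K))$.

This completes the upper bounds in **Theorem 2(a)**. It also gives the upper bound in Theorem 2(b) when $a_1=1$, since then $\mathcal D=\{K\}$.

### 5.4 The bound by $\mathrm{coex}(n,\mathcal D)$

Assume that $a_1\ge2$ and $a_k\ge k-2$. Put $P=a_2\cdots a_{k-2}$, with $P=1$ if $k=3$.

**Claim 9.** The set $B'$ contains $O(n^{k-1-1/P})$ heavy sets.

*Proof.* For each heavy $S\subseteq B'$, fix a vertex $x_S\in S$. Call $(y,z)\in B'\times V'$ *good for $S$* if $z\ne x_S$ and both $S+y$ and $S-x_S+y+z$ are edges of $H$. By (S4) and the codegree condition, $\Omega(n^2)$ pairs are good for $S$.

By convexity, there are $\Omega(n^{a_k+a_1-1})$ pairs $(Y,Z)$ with $|Y|=a_k$ and $|Z|=a_1-1$ such that every pair in $Y\times Z$ is good for $S$. So a single pair $(Y,Z)$ works for a constant proportion of the heavy sets.

Among these sets, consider those with $x_S=x$ for a fixed $x$. If the sets $S-x$ contained a copy of $K(a_2,\dots,a_{k-1})$, then adding the classes $Z+x$ and $Y$ would give a cheap copy in $H[V']$. By (T1), there are $O(n^{k-2-1/P})$ such sets for each $x$. Summing over $x$ proves the claim. ∎

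Every member of $\mathcal D$ has $k+w$ vertices, where $w=\sum_{i\ge2}(a_i-1)$. It has at least $a_2\cdots a_k$ edges, because $a_i-a_1+1\ge a_i/a_1$. Put
$$\kappa=\frac{w}{a_2\cdots a_k-1}.$$
Take a random $k$-graph with edge probability $cn^{-\kappa}$, for a small constant $c>0$, and delete an edge from each copy of a member of $\mathcal D$. This shows that $\mathrm{ex}(n,\mathcal D)=\Omega(n^{k-\kappa})$.

We check that $\kappa<1/P$. For $k=3$ this is the inequality $(a_2-1)(a_3-1)>0$. For $k\ge4$ we have $P\ge2$ and
$$w\le(k-2)(a_{k-1}-1)+a_k-1\le a_{k-1}a_k-1.$$
Hence $wP\le a_2\cdots a_k-P<a_2\cdots a_k-1$, as required.

Put $\tau'=(1/P-\kappa)/2$. By Lemma 7(b), $\mathrm{coex}(n,\mathcal D)\ge n^{1-1/P+\tau'}$, so we may assume that $t\ge n^{1-1/P+\tau'}$.

Delete from $G'$ all edges that have a heavy face. By Claim 9, this removes $O(n^{k-1/P})$ edges. Hence only $O(n^{k-1-\tau'})$ sets of size $k-1$ lose more than $t/4$ edges.

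The remaining $k$-graph is $\mathcal D$-free. Indeed, all its faces are light, so the reduced class of a copy of a member of $\mathcal D$ could be completed with $a_1-1$ vertices of $A\cap V'$. That would give a cheap copy in $H[V']$.

By (7) and Lemma 7(a), $t=O(\mathrm{coex}(n,\mathcal D))$. This proves the upper bound in **Theorem 2(b)**.

## 6. Lower bounds

### 6.1 The lower bound in Theorem 2

We modify the space barrier of [GHZ, Construction 2.2] by adding a small third part.

Put $D=\mathrm{coex}(n,\mathcal D)$ and $u=\lfloor D/(4m)\rfloor$. By (2) and (T1), $\sqrt n/2\le D=o(n)$. Partition $n$ vertices into sets $A,T,B$ with
$$|A|=\sigma n-a_1u-1,\qquad |T|=(a_1+1)u.$$
Then $|B|\ge0.6n$. By sampling, we can place on $B$ a $\mathcal D$-free $k$-graph $G$ with $\delta(G)\ge D/2\ge|T|$. Let $H$ consist of $G$ and all $k$-sets not contained in $B$, except those of types $TB^{k-1}$ and $A^2B^{k-2}$.

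A $(k-1)$-subset of $B$ has degree at least $|A|+|T|$. A set of type $AB^{k-2}$ has degree at least $|B|-k$. Every other $(k-1)$-set has all the remaining vertices of $A\cup T$ as neighbours. Hence $\delta(H)\ge\sigma n+u-k-1$.

Give weight $1$ to the vertices of $A$, weight $a_1/(a_1+1)$ to those of $T$, and weight $0$ to those of $B$. The total weight is $\sigma n-1$. So a $K$-factor would contain a copy of $K$ of weight less than $a_1$. Such a copy has at most $a_1$ vertices outside $B$, and at most $a_1-1$ vertices in $A$.

Suppose that one of its classes misses $B$. Then that class meets $T$, and all the other classes lie in $B$. This gives an edge of type $TB^{k-1}$, which is impossible.

So every class meets $B$. The two excluded types now show that the copy avoids $T$ and that only one class can meet $A$. Then $G$ contains a member of $\mathcal D$, a contradiction.

Thus $H$ has no $K$-factor, and $E(n,K)=\Omega(D)$. This completes the proof of **Theorem 2**. ∎

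### 6.2 A random algebraic construction

The next lemma uses Bukh's method [Bu], with symmetric polynomials as in [MYZ].

**Lemma 10.** For $s\ge2$ there are $t_0=t_0(k,s)$ and $n$-vertex $k$-graphs $G$ with $\delta(G)=\Omega(n^{1-1/s})$ in which any $s$ distinct $(k-1)$-sets have at most $t_0$ common neighbours.

*Proof.* Choose a prime $q$ with $n\le q^s\le2^sn$, and take $n$ points of $\mathbb F_q^s$ as vertices. Put $r=2ks^2$. Choose $f(x_1,\dots,x_k)$ uniformly among the polynomials that are symmetric in the vector variables $x_i\in\mathbb F_q^s$ and have degree at most $ksr$ in each. The edges of $G$ are the $k$-sets on which $f$ vanishes.

The values of $f$ on any $sr$ or fewer distinct $k$-subsets of $\mathbb F_q^s$ are independent and uniform. To see this, for each point $u$ in their union take a product $P_u$ of at most $ksr$ affine functions that equals $1$ at $u$ and $0$ at the other points of the union. Then
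$$\sum_{\pi\in S_k}\prod_{i=1}^kP_{u_i}(x_{\pi(i)})$$
equals $1$ on $\{u_1,\dots,u_k\}$ and $0$ on the other given sets. So the evaluation map is surjective.

Each codegree is therefore a sum of $r$-wise independent indicators, and has mean $\mu=\Theta(q^{s-1})$. Its $r$th central moment is $O(\mu^{r/2})$, so it is less than $\mu/2$ with probability $O(q^{-r/2})$.

For distinct $(k-1)$-sets $S_1,\dots,S_s$, let $Z\subseteq\mathbb F_q^s$ be the common zero set of the polynomials $f(S_i,\cdot)$. The expected number of $r$-subsets of $Z\setminus\bigcup_iS_i$ is at most $q^{sr}q^{-sr}=1$. By (T8), either $|Z|\le t_0$ or $|Z|\ge q/2$, for a suitable constant $t_0$. By Markov's inequality, the second alternative has probability $O(q^{-r})$.

Union bounds over at most $q^{s(k-1)}$ sets and at most $q^{s^2(k-1)}$ tuples complete the proof. ∎

### 6.3 Proof of Theorem 3(a) and (c)

In each member of $\mathcal D$, the first $k-1$ classes have at least $a_2\cdots a_{k-1}=s$ transversals. The last class has at least $a_k-a_1+1>t_0$ vertices. So the $k$-graph of Lemma 10 is $\mathcal D$-free. Theorems 1 and 2 now give the first assertion of (a).

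For $k=3$ we use sum hypergraphs, in the spirit of [Mu]. Let $\Gamma$ be a finite abelian group, and let $S\subseteq\Gamma$ have the following two properties:

- $S$ contains no sumset $X+Y$ with $|X|=a_2$ and $|Y|=a_3$;
- some homomorphism $\psi:\Gamma\to\mathbb F_q^j$, with $q>m$ prime, is injective on $S$.

The triples with sum in $S$ form a $3$-graph of minimum codegree at least $|S|-2$. We show that it is $\mathcal D$-free.

In a complete $3$-partite subgraph with classes $U_1,U_2,U_3$, the map $\psi$ is injective on each class. The Cauchy–Davenport inequality holds in $\mathbb F_q^j$, by Kneser's theorem. For a member of $\mathcal D$ it gives $|U_1+U_i|\ge|U_1|+|U_i|-1$ for $i=2,3$.

If the reduced class is $U_1$ or $U_2$, take $X=U_1+U_2$ and $Y=U_3$. Otherwise take $X=U_2$ and $Y=U_1+U_3$. In both cases $|X|\ge a_2$, $|Y|\ge a_3$ and $X+Y\subseteq S$, a contradiction.

We use three known sets $S$.

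1. Let $a_2=s$ and $a_3>(s-1)!$. Take $\Gamma=\mathbb F_{q^{s-1}}\times\mathbb F_q^*$ and $S=\{(x,\mathrm{Norm}(x)):x\ne0\}$. The sumset property is the projective norm graph theorem [ARS], which says that $s$ distinct translates of $S$ have at most $(s-1)!$ common points.
2. For $(a_2,a_3)=(2,3)$, take $\Gamma=\mathbb F_q\times(\mathbb F_q^*/\{\pm1\})$ and $S=\{(x,\pm x):x\ne0\}$, a variant of the construction in [F2]. A nonzero element of $\Gamma$ is a difference of two elements of $S$ in at most two ways, as one sees by solving $x-y=u$, $x/y=\pm v$.
3. For $(a_2,a_3)=(3,3)$, take Brown's sphere in $\Gamma=\mathbb F_q^3$. It has $q^2-q$ points, and three distinct translates have at most two common points [Br].

In the first two cases $\psi$ is the first projection, and in the third it is the identity. By the prime number theorem and sampling, these sets give the following lower bounds on $\mathrm{coex}(n,\mathcal D)$, respectively:
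$$\Omega(n^{1-1/s}),\qquad(1-o(1))\sqrt{2n},\qquad(1-o(1))n^{2/3}.$$
The first of these completes (a).

In (c) we have $a_1=2$ and $d=1$. Place a $\mathcal D$-free $3$-graph on $N+1$ vertices, and add all triples meeting the other $\sigma n-1$ vertices. Every copy of $K$ uses at least two of the latter vertices, so there is no factor. Hence $E(n,K)\ge\mathrm{coex}(N+1,\mathcal D)$, which gives both lower bounds.

For the upper bounds, use (6) with $\varepsilon$ arbitrarily small, together with
$$\mathrm{ex}(N,K_{2,3})\le(2^{-1/2}+o(1))N^{3/2},\qquad\mathrm{ex}(N,K_{3,3})\le(\tfrac12+o(1))N^{5/3}.$$
These are the Kővári–Sós–Turán bound and Füredi's bound [F1]. ∎

### 6.4 Proof of Theorem 3(b)

Suppose that $\sigma<1/p$ and $K$ is not a single edge. We start from Mycroft's divisibility barrier [My] and add sparse edges, as in [GHZ, Section 7].

Choose a colouring $\phi:V\to\mathbb Z_p$ of $n$ vertices whose colour classes have size within $2$ of $n/p$. Require that $g\nmid|\phi^{-1}(1)|$ if $g>1$, and that $\sum_v\phi(v)\ne0$ if $g=1$. This can be achieved by recolouring at most one vertex of an equitable colouring.

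Call a $k$-set *normal* if its colours sum to zero, and *abnormal* otherwise. The normal sets give minimum codegree $n/p-O(1)$.

A copy of $K$ with only normal edges has monochromatic classes. If $g>1$, its number of vertices of colour $1$ is divisible by $g$. If $g=1$, all the $a_i$ are congruent modulo $p$, so its colours sum to zero. In either case, such copies cannot form a factor.

Now add a randomly placed copy of the $k$-graph $G$ from Lemma 10. By sampling, the minimum codegree becomes $n/p+\Omega(n^{1-1/s})$. Consider a copy of $K$ with classes $U_1,\dots,U_k$.

Suppose that some $U_i$ is not monochromatic. Choose $j\in\{k-1,k\}\setminus\{i\}$ and a monochromatic set $U'\subseteq U_j$ with $|U'|>t_0$. The other $k-2$ classes have at least $s$ transversals. Each can be extended by a vertex of $U_i$ to a $(k-1)$-set that forms an abnormal edge with every vertex of $U'$. This gives $s$ sets with more than $t_0$ common neighbours in $G$, a contradiction.

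So all the classes are monochromatic, and all edges of the copy have the same colour sum. They are normal, because $G$ is $K$-free. Hence there is no $K$-factor. Theorem 1(b) gives the matching upper bound. ∎

### 6.5 Proof of Theorem 4

For $K(1,\dots,1,2)$, Theorem 1(a) gives a bounded error, as was already known from [GHZ]. If $a_{k-2}=1$ and $d\ne1$, then $\sigma=1/m<1/p$, and Theorem 1(b) gives a bounded error.

Let $K$ be any other complete $k$-partite $k$-graph. If $\sigma>1/p$, then $a_{k-1}\ge2$, and Theorem 2 and (2) give $E(n,K)=\Omega(\sqrt n)$. We may therefore assume that $\sigma<1/p$. Then $d\ne1$ and $a_{k-2}\ge2$.

**Case 1: $K\ne K(2,2,2)$.** Either $a_k\ge3$, or $k\ge4$ and every $a_i$ equals $2$. Use the colouring of Section 6.4. A *bad configuration* is a set of four edges on at most $k+2$ vertices, or of six edges on at most $k+4$ vertices.

Select each abnormal $k$-set independently with probability $cn^{-4/5}$, where $c>0$ is small. With high probability, every $(k-1)$-set lies in at least $cn^{1/5}/4$ selected sets.

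For a fixed $(k-1)$-set $S$, the expected number of bad configurations with an edge containing $S$ is $\mu=O(c^4n^{-1/5}+c^6n^{1/5})$. Put $x=\lceil cn^{1/5}/100\rceil$. The probability that $x$ of these configurations are edge-disjoint is at most $\mu^x/x!\le2^{-x}$. So with high probability this happens for no $S$.

Following Krivelevich [Kr], delete all edges of a maximal edge-disjoint family of bad configurations. Each $S$ loses fewer than $6x$ edges. The remaining $k$-graph $G$ has no bad configuration, and $\delta(G)=\Omega(n^{1/5})$.

Add all normal sets to $G$. Suppose that a copy of $K$ in the resulting $k$-graph, with classes $U_1,\dots,U_k$, has an abnormal edge. If $U_{k-2}$ and $U_{k-1}$ are both monochromatic, that edge is one of four abnormal edges on $k+2$ vertices, which is impossible.

Otherwise choose two vertices from each of $U_{k-2}$ and $U_{k-1}$, with at least one of the pairs bichromatic. If $a_k\ge3$, choose three vertices from $U_k$. If $a_k=2$, choose two from each of $U_{k-3}$ and $U_k$. Choose one vertex from each remaining class.

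These $k+4$ vertices span at least $12$ edges of the copy. Exchanging the two vertices of the bichromatic pair changes the colour sum of an edge, so at least six of these edges are abnormal. This is again impossible.

Thus every copy of $K$ has only normal edges. There is no factor, and $E(n,K)=\Omega(n^{1/5})$.

**Case 2: $K=K(2,2,2)$.** This case is due to Hou, Liu and Ma [HLM], and we include a version of their construction.

Give colour $1$ to an odd number $n/2-\sqrt n/10+O(1)$ of vertices, and colour $0$ to the others. Take all normal triples. Place the $K(1,2,2)$-free $3$-graph from (T7) at random, and add those of its edges that have colours $0,0,1$. By sampling, the minimum codegree is $n/2+\Omega(\sqrt n)$.

A copy of $K$ with an odd number of vertices of colour $1$ has either one or three bichromatic classes. One would give an abnormal copy of $K(1,2,2)$. Three would give an edge with colours $1,1,1$. Neither exists, so there is no $K$-factor. ∎
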